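\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[noadjust]{cite}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eqdef}{\triangleq}
\newcommand{\Lm}{L_{\rm min}}
\newcommand{\Lo}{L_{\rm over}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
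\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\begin{document}
\title{A Short Proof of the Optimal Rate for\\ Reconstruction from Noisy Substrings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers codes of length $n$ whose codewords can be assembled from unordered substrings of length at least $a\log n$, when consecutive substrings overlap in at least $\gamma a\log n$ positions and each carries a bounded number of substitutions. Wei, Schwartz and Ge constructed such codes with the optimal asymptotic rate $\frac{1-1/a}{1-\gamma}$. We give a short, self-contained proof of their theorem. Its only encoding tool is a block encoder analyzed by one use of Markov's inequality, and its decoder is a single left-to-right scan. The codes are explicit, encoding and decoding take polynomial time, and the loss in rate drops from $(\log n)^{-1/2+\epsilon}$ to $O(\log\log n/\log n)$. The same encoder produces substring-distant sequences with shorter windows than theirs.
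\end{abstract}

\begin{IEEEkeywords}
DNA storage, sequence reconstruction, substitution errors, substring-distant sequences, constrained coding.
\end{IEEEkeywords}

\section{Introduction}

In a sequence reconstruction problem, one has to recover a sequence from incomplete and possibly corrupted views of it. Here the views are substrings, called reads, which arrive in no particular order. This is how a long strand is seen in DNA-based storage with shotgun sequencing. Since the stored strand is ours to design, the question is how much information it can carry if assembly is always to succeed.

In one well-studied model, every substring of a given length $L$ is read. Gabrys and Milenkovic \cite{GM} and Elishco \emph{et al.} \cite{EGYM} encoded messages into sequences with no repeated substring of length $L$. Substitution errors call for \emph{substring-distant} sequences, in which such substrings are pairwise far apart \cite{GM,MY}. For $L=a\log n$, Marcovich and Yaakobi \cite{MY} proved that these sequences have asymptotic rate $1$ when $a>1$, and gave an encoder when $a>2$.

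At the other extreme is the torn-paper channel, whose reads do not overlap. It was studied with random cuts by Shomorony and Vahid \cite{SV} and with adversarial cuts by Bar-Lev \emph{et al.} \cite{BMYY}. Recent work treats capacity-achieving codes for random cuts \cite{LR1,LR2}, and a bounded number of cuts combined with edit errors \cite{AH}.

Yehezkeally \emph{et al.} \cite{YBMY} interpolated between the two models by requiring reads of length at least $\Lm$ and overlaps of length at least $\Lo$. They found the optimal rate in the absence of noise. Wei, Schwartz and Ge \cite{WSG} then showed that the same rate is achievable with $e$ substitutions in every read. Their proof begins with a three-stage encoder for substring-distant sequences, which limits window weights, replaces close pairs of windows by pointers, and pads the result. It also relies on the auto-cyclic sequences and window-weight encoders of \cite{LY} and on the robust positioning sequences of \cite{Chee}. Reads are first sorted by a decoded index, and the resulting groups are then assembled and joined.

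In this paper we prove the theorem of \cite{WSG} without these tools. No outside result is used in the proofs. The contributions are the following.
\begin{enumerate}
\item We show that any sufficiently sparse family of forbidden windows, which may depend on all earlier symbols, can be avoided at the cost of one bit per block (Lemma~\ref{lm:encoder}). An encoder for substring-distant sequences follows at once (Theorem~\ref{thm:SD}).
\item We give one distance condition under which a left-to-right scan locates every read (Proposition~\ref{prop:scan}). The existence of codes of optimal rate then takes a paragraph (Theorem~\ref{thm:exist}). Running the encoder twice gives explicit codes (Theorem~\ref{thm:main}), which is the main theorem of \cite{WSG} with a smaller loss in rate.
\item We deduce the corresponding multi-strand codes (Corollary~\ref{cor:multi}).
\end{enumerate}

Several of the ideas have earlier sources. The safe sequences of Lemma~\ref{lm:encoder} play the role of Franaszek's principal states \cite{Fra}. Avoiding forbidden words by keeping the future risk small is Miller's method \cite{Mil}, developed further in \cite{Pav,RS}. Matching noisy overlaps at distance $4e+1$ comes from \cite{MY,WSG}. Interleaving data with markers and positioning symbols is the layout of \cite{YBMY,WSG}; pilot sequences appear in \cite{SV,LR1}, and zero-run markers in \cite{LY,Chee}. Aligning reads against both pilots and previously recovered symbols also occurs, for a different channel, in \cite{LR2}. What we add is the two-block argument of Lemma~\ref{lm:encoder}, and the observation that the overlap and the fixed symbols can be tested together as one window. As a result, no index ever has to be decoded.

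\section{Preliminaries}

Let $\Sigma=\{0,1\}$ and $[n]=\{0,1,\dots,n-1\}$. Logarithms are binary. We write $\circ$ for concatenation, $\wt_H$ for Hamming weight, and $d_H$ for Hamming distance. The \emph{window} of length $L$ at position $i$ of $\vx$ is $\vx_{i+[L]}=(x_i,\dots,x_{i+L-1})$, and $\vx_{[L]}$ is the prefix of length $L$. A code $\cC\subseteq\Sigma^n$ has rate $R(\cC)=\frac1n\log\abs{\cC}$. The quantities $a,\gamma,d,e$ are constants, and $\tilde O(\cdot)$ hides factors polylogarithmic in $n$. Statements of \cite{WSG} are numbered as in its December 2023 arXiv version.

\subsection{Substring-distant sequences}

\begin{definition}
A sequence is \emph{$(L,d)$-substring distant (SD)} if its length-$L$ windows at any two different positions are at distance at least $d$. It is \emph{$(K,d)$-window weight limited (WWL)} if each of its length-$K$ windows has weight at least $d$.
\end{definition}

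In \cite[Theorem 17]{WSG}, messages are encoded with redundancy $\Theta(n/\log n)$ into sequences having both properties. The parameters are shown in Table~\ref{tab}.

\subsection{Reconstruction from an erroneous trace}

Let $0\leq\Lo<\Lm<n$. An \emph{$(\Lm,\Lo,e)$-erroneous trace} of $\vx\in\Sigma^n$ is a multiset of \emph{reads} $\vy_0,\dots,\vy_{s-1}$, of lengths $L_j\geq\Lm$, with \emph{locations} $0=i_0<i_1<\dots<i_{s-1}=n-L_{s-1}$ such that
\[
d_H(\vy_j,\vx_{i_j+[L_j]})\leq e \quad (j\in[s]),\qquad i_j+L_j\geq i_{j+1}+\Lo\quad (j\in[s-1]).
\]
A code is an \emph{$(\Lm,\Lo,e)$-trace reconstruction code} if a decoder, given any such trace of any codeword, finds the location of every read. A majority vote at each position then returns the codeword, provided that the correct symbol has the majority everywhere. Such traces are called reliable.

The main regime is
\begin{equation}\label{eq:regime}
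\Lm=a\log n+O(1),\qquad \Lo=\gamma\Lm+O(1),\qquad a>1,\qquad 0\leq a\gamma\leq1 .
\end{equation}
Note that $\Lo\leq\log n+O(1)$ here. We write $R^*\eqdef\frac{1-1/a}{1-\gamma}$. The next two results are quoted for comparison only.

\begin{lemma}[{\cite[Lemma 8]{YBMY}}]\label{lm:upper}
Under \eqref{eq:regime}, a code in which no two codewords share an error-free trace has rate at most $R^*+O(\log\log n/\log n)$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 25]{WSG}}]\label{thm:WSG}
Let $\Lm=\ceil{a\log n}$ and $\Lo=\ceil{\gamma\Lm}$, where $a>1$ and $0<a\gamma\leq1$, and fix $0<\epsilon<1/2$. For large $n$ divisible by $\Lm$, there is an explicit $(\Lm,\Lo,e)$-trace reconstruction code of rate
\[
R^*-\frac{1}{a(\log n)^{0.5-\epsilon}}-O\left(\frac1{\sqrt{\log n}}\right).
\]
\end{theorem}

The cases $\Lm\nmid n$ and $\gamma=0$ are handled by separate arguments in \cite{WSG}. Theorem~\ref{thm:main} covers all cases together, and its loss has the same order as the error term in Lemma~\ref{lm:upper}. Our encoder searches through all pairs of blocks, so it is polynomial but not fast. We do not revisit the upper bounds of \cite{WSG}, its codes for errors that occur before sequencing, or its refinement for non-overlapping multi-strand reads.

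\begin{table}[t]
\caption{Comparison with \cite{WSG}.}\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lccc}
\hline\hline
Quantity & \cite{WSG} & This paper & Ref.\\
\hline
SD window $L$ (for $d\geq5$) & $\log n+(6d+7)\log\log n+O(1)$ & $\log n+d\log\log n+O(1)$ & Theorem~\ref{thm:SD}\\
WWL window $K$ & $(2d+9)\log\log n+O(1)$ & $d\log\log n+O(1)$ & Theorem~\ref{thm:SD}\\
Loss $R^*-R(\cC)$ (for $\gamma>0$) & $\Theta((\log n)^{-1/2+\epsilon})$ & $O(\log\log n/\log n)$ & Theorem~\ref{thm:main}\\
\hline\hline
\end{tabular}
\end{table}

\section{Encoding of Substring-Distant Sequences}\label{sec:SD}

In this section we describe the encoder on which all our codes are based. Fix a block length $b$, and suppose that each finite sequence $\vu$ is assigned a set $F(\vu)\subseteq\Sigma^b$ of forbidden continuations. A position $j$ of $\vv$ is \emph{bad} if $j+b\leq\abs{\vv}$ and $\vv_{j+[b]}\in F(\vv_{[j]})$. A sequence with no bad position is \emph{clean}. Put
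\[
m_b(N)\eqdef(b-1)(\floor{N/b}-1)\geq N-N/b-2b .
\]

\begin{lemma}\label{lm:encoder}
Suppose that $\abs{F(\vu)}\leq 2^b/(16b)$ for all $\vu$, and let $N\geq b$. There is an injective map $\Sigma^{m_b(N)}\to\Sigma^N$ whose outputs all have the same first $b$ symbols, and each output is a prefix of a clean sequence of length at least $N+b$. The map and its inverse can be computed with $O(4^bN)$ membership tests in the sets $F(\vu)$.
\end{lemma}

\begin{IEEEproof}
Call $\vu$ \emph{safe} if $\vu\circ\vw$ is clean for at least $3/4$ of the blocks $\vw\in\Sigma^b$. The empty sequence is safe. We claim that if $\vu$ is safe, then $\vu\circ\vw$ is safe for at least half of the blocks $\vw$.

Choose $\vw,\vw'\in\Sigma^b$ uniformly and independently. Let $A$ be the event that one of the $b$ positions $\abs{\vu}+1,\dots,\abs{\vu}+b$ is bad in $\vu\circ\vw\circ\vw'$. The window at each of these positions is uniform and independent of the symbols before it, so $\Pr[A]\leq1/16$. By Markov's inequality, at most a quarter of the blocks $\vw$ have $\Pr[A\mid\vw]>1/4$. At most another quarter fail to make $\vu\circ\vw$ clean. For any remaining $\vw$, the sequence $\vu\circ\vw\circ\vw'$ is clean unless $A$ occurs, so $\vu\circ\vw$ is safe. This proves the claim.

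Read the message as $\floor{N/b}-1$ integers in $[2^{b-1}]$, and add a zero at each end of this list. Start with $\vu$ empty. For each integer $i$ in turn, list in lexicographic order the blocks $\vw$ for which $\vu\circ\vw$ is safe, and append block number $i$ to $\vu$. The final sequence is safe and longer than $N$, and we output its first $N$ symbols. These contain every block that carries message bits, so the message is recovered by recomputing the lists. Each list is found by testing at most $2b$ positions for each of the $4^b$ pairs $(\vw,\vw')$.
\end{IEEEproof}

The sizes of the forbidden sets come from a standard count.

\begin{lemma}\label{lm:count}
Let $W\subseteq[b]$ and $i<\abs{\vu}$, and let $\vw\in\Sigma^b$ be uniform. Each of the following events has probability at most $(b+1)^{d-1}2^{-\abs{W}}$:
\begin{enumerate}
\item $\vw$ has fewer than $d$ ones in $W$;
\item $\vw$ and $(\vu\circ\vw)_{i+[b]}$ differ in fewer than $d$ coordinates of $W$.
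\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The set $W$ has at most $(b+1)^{d-1}$ subsets of size less than $d$, which gives the first bound. Coordinate $t$ of $\vw\oplus(\vu\circ\vw)_{i+[b]}$ is $w_t$ plus a symbol that precedes $w_t$ in $\vu\circ\vw$. This sum therefore determines $\vw$, so it is uniform, and the first bound applies to it.
\end{IEEEproof}

Define $K(b,d)\eqdef\ceil{d\log(b+1)}+5$, so that
\begin{equation}\label{eq:K}
(b+1)^{d-1}2^{-K}\leq\frac1{32b}\qquad\text{for all }K\geq K(b,d).
\end{equation}

\begin{proposition}\label{prop:lists}
Let $K(b,d)\leq K\leq b\leq N$ and $0\leq h\leq b$. For each $j\in[N]$, let $J_j\subseteq[j]$ be a set of size at most $2^{h-K}$. There is an injective map $\Sigma^{m_b(N)}\to\Sigma^N$ whose outputs $\vv$ have the same first $b$ symbols, are $(K,d)$-WWL, and satisfy
\[
d_H(\vv_{i+[h]},\vv_{j+[h]})\geq d\qquad\text{whenever } i\in J_j\text{ and }j+h\leq N .
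\]
Given the sets $J_j$, the map and its inverse take time $O(4^bN^2b)$.
\end{proposition}

\begin{IEEEproof}
For $\abs{\vu}=j<N$, let $F(\vu)$ consist of the blocks $\vw$ such that $\wt_H(\vw_{[K]})<d$, or $d_H(\vw_{[h]},(\vu\circ\vw)_{i+[h]})<d$ for some $i\in J_j$. For longer $\vu$, let $F(\vu)$ be empty. By Lemma~\ref{lm:count} and \eqref{eq:K},
\[
2^{-b}\abs{F(\vu)}\leq(b+1)^{d-1}\left(2^{-K}+\abs{J_j}2^{-h}\right)\leq\frac1{16b}.
\]
Now apply Lemma~\ref{lm:encoder}. A membership test takes time $O(Nb)$.
\end{IEEEproof}

\begin{theorem}\label{thm:SD}
Let $K=\ceil{d\log\log n}+d+5$ and $L=\ceil{\log n}+K$. For large $n$, there is an encoder into sequences of length $n$ that are $(L,d)$-SD and $(K,d)$-WWL and have the same first $L$ symbols. Its redundancy is $n/L+O(L)$, and it can be computed and inverted in time $\tilde O(n^4)$.
\end{theorem}

\begin{IEEEproof}
For large $n$ we have $L+1\leq2\log n$, so $K\geq K(L,d)$. Apply Proposition~\ref{prop:lists} with $N=n$, $b=h=L$ and $J_j=[j]$.
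\end{IEEEproof}

\section{Reconstruction from a Noisy Substring Trace}\label{sec:trace}

In this section we first give a sufficient condition for locating the reads. We then meet it in two ways, by counting and by an explicit construction. Neither way depends on the other. Throughout, $d\eqdef4e+1$.

\subsection{Locating the reads}

Suppose that all codewords agree on a set of positions $P\subseteq[n]$. A decoder that has worked its way to position $p$ knows something about the next read: its first $\Lo$ symbols, from the overlap, and its symbols in $P$. Accordingly, let
\[
W_p\eqdef[\Lo]\cup\{t\in[\Lm]: p+t\in P\}.
\]

\begin{definition}
A sequence $\vx\in\Sigma^n$ is \emph{$P$-separated} if, for all $0\leq p<q\leq n-\Lm$, we have $x_{p+t}\neq x_{q+t}$ for at least $d$ values $t\in W_p$.
\end{definition}

\begin{proposition}\label{prop:scan}
If the words of $\cC\subseteq\Sigma^n$ are $P$-separated and agree on $P\cup[\Lo]$, then $\cC$ is an $(\Lm,\Lo,e)$-trace reconstruction code. Given the common symbols, the reads can be located in time $O(n^2\Lm)$.
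\end{proposition}

\begin{IEEEproof}
The decoder visits $p=0,1,\dots,n-\Lm$ and stops when all reads are placed. Assume inductively that, on reaching $p$, it has placed exactly the reads with location less than $p$, each correctly.

It first forms a guess $g_t$ of $x_{p+t}$ for every $t\in W_p$. If $p=0$ or $t\geq\Lo$, this symbol is common to all codewords and is known. The other guesses are copied from the last placed read $\vy_j$. That read covers $p+[\Lo]$, because $i_j<p$ and $i_j+L_j\geq i_{j+1}+\Lo\geq p+\Lo$. Hence at most $e$ guesses are wrong.

Let $\vy$ be an unplaced read, with location $q\geq p$, and count the $t\in W_p$ with $y_t\neq g_t$. If $q=p$, the count is at most $2e$. If $q>p$, it is at least $d-2e=2e+1$ by separation. So the decoder recognizes the read with location $p$, if there is one, and places it.
\end{IEEEproof}

\begin{corollary}\label{cor:long}
Let $L=\ceil{\log n}+\ceil{d\log\log n}+d+5$ and $\Lm>\Lo\geq L$. For large $n$, the code of Theorem~\ref{thm:SD} is an $(\Lm,\Lo,e)$-trace reconstruction code of rate $1-O(1/\log n)$.
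\end{corollary}

\begin{IEEEproof}
A trace with overlaps at least $\Lo$ has overlaps at least $L$. Apply Proposition~\ref{prop:scan} with $P=\emptyset$ and with $L$ in place of $\Lo$.
\end{IEEEproof}

\subsection{Existence of codes of optimal rate}

For $0<\rho<1$, let $S_\rho\eqdef\{i\geq0:\floor{(i+1)\rho}>\floor{i\rho}\}$. By telescoping, $[n]$ contains exactly $\floor{\rho n}$ elements of $S_\rho$, and any $s$ consecutive nonnegative integers contain at least $\floor{\rho s}$.

Separation needs $\abs{W_p}$ to be slightly more than $\log n$. If $P$ has density $\rho$, this means $\Lo+\rho(\Lm-\Lo)\approx\log n$, that is, $1-\rho\approx R^*$. The next proof makes this calculation precise.

\begin{theorem}\label{thm:exist}
Under \eqref{eq:regime}, for all large $n$ there is an $(\Lm,\Lo,e)$-trace reconstruction code of rate at least $R^*-O(\log\log n/\log n)$.
\end{theorem}

\begin{IEEEproof}
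Put $b=\Lm$, $K=K(b,d)$, and
\[
\rho=\frac{\ceil{\log n}+K-\Lo}{\Lm-\Lo}\in(0,1),\qquad P=S_\rho\cap[n].
\]
Then $\abs{W_p}\geq\ceil{\log n}+K$ for all $p\leq n-\Lm$. For $\abs{\vu}\leq n-\Lm$, let $F(\vu)$ consist of the blocks $\vw$ that, for some $p<\abs{\vu}$, differ from $(\vu\circ\vw)_{p+[b]}$ in fewer than $d$ coordinates of $W_p$. For longer $\vu$, let $F(\vu)$ be empty. By Lemma~\ref{lm:count} and \eqref{eq:K}, $\abs{F(\vu)}\leq2^b/(32b)$. Lemma~\ref{lm:encoder} now gives $2^{m_b(n)}$ sequences that are $P$-separated and agree on $[\Lo]$. By the pigeonhole principle, at least $2^{m_b(n)-\rho n}$ of them also agree on $P$. By Proposition~\ref{prop:scan}, these form a trace reconstruction code. Its rate is at least $1-\rho-O(1/\log n)=R^*-O(\log\log n/\log n)$.
\end{IEEEproof}

\subsection{An explicit code}

The pigeonhole step does not provide an encoder. To obtain one, we fix the symbols on $P$ in advance, as a periodic marker and a pilot sequence. These separate most pairs $(p,q)$, and the data is encoded so as to separate the rest.

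Assume \eqref{eq:regime}, and let
\[
K\eqdef K(\Lm,2d),\qquad b\eqdef\ceil{\log n}+3K,\qquad \vz\eqdef0^{2K}\circ(1\circ0^{2K})^d .
\]
The sequence $\vz$ is the \emph{marker}, and its length is $\mu=O(\log\log n)$. Further, let
\begin{gather*}
T\eqdef\Lm-\mu,\qquad B\eqdef T-\mu,\qquad \ell\eqdef\max\{\Lo-\mu,0\},\\
r\eqdef\floor*{\frac{B(B-b)}{B-\ell}},\qquad I\eqdef B-r,\qquad h\eqdef b-I .
\end{gather*}
For large $n$ we have $\Lo<b<B$ and $2\mu\leq T\leq2^K$. It follows that $1\leq B-b\leq r<B$, so $I\geq1$. Since $h=r-(B-b)$ and $r(B-\ell)/B\leq B-b$, we also have
\begin{equation}\label{eq:h}
0\leq h\leq r\ell/B .
\end{equation}

\begin{construction}\label{con}
\emph{Layout.} A position $i\in[n]$ with $i\bmod T<\mu$ is a \emph{marker position}. Number the other positions $0,1,2,\dots$ from left to right. Those with a number in $S_{r/B}$ are \emph{data positions}, and the rest are \emph{pilot positions}. The layout has period $T$, with $r$ data positions and $I$ pilot positions in each period. Let $\alpha(p)$ and $\beta(p)$ be the numbers of pilot positions and of data positions before $p$, respectively, and put $N=\beta(n)$.

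\emph{Pilot.} Let $M=2^{I-K}$. Apply Proposition~\ref{prop:lists} to the all-zero message, with $(n,2d,I)$ in place of $(N,d,h)$ and with the sets $\{i\in[j]:j-i\leq M\}$. This gives a fixed $(K,2d)$-WWL sequence $\vc\in\Sigma^n$ such that
\begin{equation}\label{eq:pilot}
d_H(\vc_{i+[I]},\vc_{j+[I]})\geq2d\qquad\text{whenever }0<j-i\leq M\text{ and }j+I\leq n .
\end{equation}

\emph{Data.} Call a pair $(p,q)$ with $0\leq p<q\leq n-\Lm$ \emph{ambiguous} if
\[
p\equiv q\pmod T\qquad\text{and}\qquad d_H(\vc_{\alpha(p)+[I]},\vc_{\alpha(q)+[I]})<d .
\]
Let $J_j=\{\beta(p):(p,q)\text{ is ambiguous and }\beta(q)=j\}$. Encode the message, of length $m_b(N)$, into $\vv\in\Sigma^N$ by Proposition~\ref{prop:lists} with these sets.

\emph{Codeword.} Form $\vx$ by writing $z_{i\bmod T}$ in each marker position $i$, the successive symbols of $\vc$ in the pilot positions, and those of $\vv$ in the data positions. Let $\cC$ be the set of all such $\vx$.
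\end{construction}

The first lemma shows that Proposition~\ref{prop:lists} does apply in the data step.

\begin{lemma}\label{lm:few}
For all $j\in[N]$, we have $J_j\subseteq[j]$ and $\abs{J_j}\leq2^{h-K}$.
\end{lemma}

\begin{IEEEproof}
Since $I,r\geq1$, both $\alpha$ and $\beta$ are strictly increasing on each residue class modulo $T$. Hence $J_j\subseteq[j]$, and at most $T$ positions $q$ have $\beta(q)=j$. Fix such a $q$. Consider $\alpha(q)$ together with all $\alpha(p)$ for which $(p,q)$ is ambiguous. The length-$I$ windows of $\vc$ at these distinct positions are pairwise at distance less than $2d$. By \eqref{eq:pilot}, the positions are more than $M$ apart, so there are at most $n/M$ choices of $p$. Therefore
\[
\abs{J_j}\leq Tn/M\leq2^K\cdot2^{b-3K}\cdot2^{K-I}=2^{h-K}.
\]
\end{IEEEproof}

\begin{lemma}\label{lm:marker}
Let $\vx\in\cC$ and $0\leq i\leq n-\mu$. If $T\nmid i$, then $d_H(\vx_{i+[\mu]},\vz)\geq d$.
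\end{lemma}

\begin{IEEEproof}
Let $i\equiv s\pmod T$ with $0<\abs{s}\leq T/2$. Suppose that $\abs{s}\leq2K$. Each of the $d$ ones of $\vz$ has $2K$ zeros on both sides, so $z_t=1$ implies $x_{i+t}=z_{t+s}=0$.

Otherwise, take the last $2K$ positions of the window $\vx_{i+[\mu]}$ if $s>0$, and the first $2K$ if $s<0$. They face zeros of $\vz$, and none of them is a marker position, because $2K<\abs{s}\leq T/2$ and $\mu\leq T/2$. So they hold $K$ consecutive symbols of $\vc$ or $K$ consecutive symbols of $\vv$. Both sequences are $(K,d)$-WWL, so at least $d$ of these symbols are ones.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Under \eqref{eq:regime}, for all large $n$, the code $\cC$ of Construction~\ref{con} is an $(\Lm,\Lo,e)$-trace reconstruction code with
\[
R(\cC)\geq\frac{1-1/a}{1-\gamma}-O\left(\frac{\log\log n}{\log n}\right).
\]
Encoding, locating the reads, and recovering the message from the codeword take deterministic time $\tilde O(n^4)$.
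\end{theorem}

\begin{IEEEproof}
Let $P$ consist of the marker and pilot positions. The codewords agree on $P$. They also agree on $[\Lo]$, since they share their first $b>\Lo$ data symbols. By Proposition~\ref{prop:scan}, it remains to show that each $\vx\in\cC$ is $P$-separated. Let $0\leq p<q\leq n-\Lm$.

\noindent\textbf{Case 1}: $p\not\equiv q\pmod T$. Choose $t\in[T]$ with $T\mid p+t$. As $\Lm=T+\mu$, we have $t+[\mu]\subseteq W_p$ and $\vx_{p+t+[\mu]}=\vz$. By Lemma~\ref{lm:marker}, $\vx_{q+t+[\mu]}$ is at distance at least $d$ from $\vz$.

\noindent\textbf{Case 2}: $p\equiv q\pmod T$ and $(p,q)$ is not ambiguous. The windows $\vx_{p+[T]}$ and $\vx_{q+[T]}$ hold $\vc_{\alpha(p)+[I]}$ and $\vc_{\alpha(q)+[I]}$ at the same offsets, all of which are in $W_p$. These two sequences are at distance at least $d$.

\noindent\textbf{Case 3}: $(p,q)$ is ambiguous. A window of length $\Lo\leq T$ has at least $\ell$ non-marker positions, and hence at least $\floor{r\ell/B}\geq h$ data positions, by \eqref{eq:h}. So $\vx_{p+[\Lo]}$ and $\vx_{q+[\Lo]}$ hold $\vv_{\beta(p)+[h]}$ and $\vv_{\beta(q)+[h]}$ at the same offsets. These two sequences are at distance at least $d$, because $\beta(p)\in J_{\beta(q)}$.

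For the rate, $N\geq r\floor{n/T}$ gives $R(\cC)=m_b(N)/n\geq r/T-O(1/\log n)$. The numbers $T,B,b,\ell$ are within $O(\log\log n)$ of $\Lm,\Lm,\log n,\Lo$, respectively. Thus
\[
\frac rT=\frac{\Lm-\log n}{\Lm-\Lo}-O\left(\frac{\log\log n}{\log n}\right)=\frac{1-1/a}{1-\gamma}-O\left(\frac{\log\log n}{\log n}\right).
\]
Finally, the sets $J_j$ are found in time $\tilde O(n^2)$, and $4^b=\tilde O(n^2)$. The running times now follow from Propositions~\ref{prop:lists} and~\ref{prop:scan}.
\end{IEEEproof}

Since $\log\log n/\log n=o(1/\sqrt{\log n})$, Theorem~\ref{thm:main} implies Theorem~\ref{thm:WSG}.

\section{Multi-Strand Reconstruction}

In this section we apply the cutting reduction of \cite{YBMY,WSG} to recover \cite[Theorem 37]{WSG}. Let $\cX_{n,k}$ be the family of multisets of $k$ sequences from $\Sigma^n$, called strands. A code $\mathcal D\subseteq\cX_{n,k}$ has rate $\log\abs{\mathcal D}/\log\abs{\cX_{n,k}}$. It is a \emph{multi-strand $(\Lm,\Lo,e)$-trace reconstruction code} if the strand and the location of every read can be found from the union of $(\Lm,\Lo,e)$-erroneous traces, one for each strand.

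\begin{corollary}\label{cor:multi}
Let $\log k=(\kappa+o(1))n$ with $0\leq\kappa<1$. Let $\Lm=\ceil{a\log(nk)}<n$ and $\Lo=\ceil{\gamma\Lm}$, where $a>1$ and $0\leq a\gamma\leq1$. For large $n$, there is an explicit multi-strand $(\Lm,\Lo,e)$-trace reconstruction code of rate at least $\frac{1-a\gamma\kappa}{1-\kappa}R^*-o(1)$.
\end{corollary}

\begin{IEEEproof}
Put $n'=k(n-\Lo)+\Lo=nk(1-a\gamma\kappa+o(1))$. Then $\Lm=a\log n'+O(1)$, so Theorem~\ref{thm:main} gives a code of length $n'$ and rate at least $R^*-o(1)$. Cut each codeword $\vx$ into the strands $\vx_{i(n-\Lo)+[n]}$, $i\in[k]$. A union of erroneous traces of the strands is an erroneous trace of $\vx$, so every read can be located in $\vx$. Dividing its location by $n-\Lo$ gives its strand as the quotient and its location in that strand as the remainder. The strands themselves form an error-free trace of $\vx$, so the cutting map is injective. Finally, $\abs{\cX_{n,k}}=\binom{2^n+k-1}{k}$ lies between $2^{nk}/k!$ and $2^{(n+1)k}/k!$, whence $\log\abs{\cX_{n,k}}=nk(1-\kappa+o(1))$.
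\end{IEEEproof}

\end{document}
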